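\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ed}{eff.dim}

\begin{document}

\title{On faithful representations of Kiselman's semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the least dimension
of a faithful representation of Kiselman's semigroup $\K_n$ over every
field. Over a field with $q$ elements this dimension $d$ is such that
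$d-n+1$ has order $\lceil 2^{n/4}/\sqrt{\log q}\,\rceil$, uniformly in
$n$ and $q$. We also find how small the entries of a faithful
representation by $d\times d$ matrices with non-negative integer entries
can be: for $n\leq d\leq n+2^{n/4}/n$ the logarithm of the optimal bound
has order $2^{n/2}/(d-n+1)^2$. For $d=n$ we give, in addition, a closed
formula for a representation in which this logarithm is optimal up to
a factor $O(n^2)$.
\end{abstract}

\section{Introduction}\label{s1}

In \cite{Ki} Kiselman described the monoid generated by three idempotent
operators of convex analysis. It is the third member of the series
\begin{multline*}
\K_n=\langle a_1,\dots,a_n:\ a_i^2=a_i,\ 1\leq i\leq n;\\
a_ia_ja_i=a_ja_ia_j=a_ja_i,\ 1\leq i<j\leq n\rangle
\end{multline*}
of finite monoids, now known as {\em Kiselman's semigroups}.
Kudryavtseva and Mazorchuk proved in \cite{KM} that $\K_n$ can be
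faithfully represented by $n\times n$ matrices with non-negative integer
entries, and that no field allows a smaller dimension. Their
representations are obtained by substituting very large numbers into
a representation over a polynomial ring. For the explicit substitution
of \cite[Proposition~35]{KM} the largest entry $H$ satisfies
$\log\log H\sim n^2/2$ (all logarithms in this paper are binary).
Two problems are thus left open: how large the entries really have to be,
and what replaces the dimension $n$ over a field which is too small for
such a substitution.

Following \cite{MS}, we write $\ed_{\F}(\K_n)$ for the least dimension of
a faithful representation of $\K_n$ over the field $\F$. Here faithful
means injective on the monoid. The representations of \cite{KM} were
extended to Hecke--Kiselman monoids in \cite{GM,Fo}, where the emphasis
is on varying the defining graph. For our problems the relevant later
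result is that of D'Andrea and Stella \cite{DS1}, refined in \cite{DS2},
that $\log|\K_n|$ has order $2^{n/2}$. Combined with \cite{KM}, it places
the effective dimension over the field with two elements between constant
multiples of $2^{n/4}$ (by counting matrices) and of $n2^{n/2}$
(by restricting scalars from a large extension). We do not know of
any sharper estimate in the literature.

In this paper we prove that, for all $n\geq 3$ and all finite fields,
\begin{equation}\label{main1}
\ed_{\F}(\K_n)-n+1\ \asymp\
\left\lceil \frac{2^{n/4}}{\sqrt{\log|\F|}}\right\rceil
\end{equation}
(Theorem~\ref{thmfield}), where $\asymp$ means that the ratio of the
two sides lies between two positive absolute constants. Further, let
$h(n,d)$ be the least $H$ for which $\K_n$ is isomorphic to a monoid of
$d\times d$ integer matrices with entries in $\{0,1,\dots,H\}$. We prove that
\begin{equation}\label{main2}
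\log\bigl(h(n,d)+1\bigr)\ \asymp\ \frac{2^{n/2}}{(d-n+1)^2}
\qquad\text{for}\quad n\leq d\leq n+\frac{2^{n/4}}{n}
\end{equation}
(Theorem~\ref{thmheight}). For larger $d$ our bounds on $h(n,d)$ do not
in general match.

Both lower bounds come from one inequality, valid for arbitrary
representations (Section~\ref{s3}). For the upper bounds we replace the
parameters of \cite{KM} by rectangular matrices
(Sections~\ref{s2} and~\ref{s4}). Scalars suffice in dimension $n$, where
we also give an explicit representation with $\log\log H\sim n/2$. The
main work lies in higher dimensions. There the matrices are chosen at
random, and their sizes decrease rapidly from the extreme generators
towards the middle ones (Sections~\ref{s5} and~\ref{s6}). The formulae
\eqref{main1} and \eqref{main2} are deduced in Section~\ref{s7}.

\section{Increasing quasi-subwords}\label{s2}

We assume that $n\geq 3$ and set $m=n-2$. We write $[i,j]$ for
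$\{i,i+1,\dots,j\}$. An empty interval $[i+1,i]$ is regarded as placed
between $i$ and $i+1$. For an interval $I$ let $\W(I)$ be the set of
words in the letters $b_i$, $i\in I$, and let $\K_I$ be the monoid
generated by these letters subject to
\begin{equation}\label{rel}
b_i^2=b_i,\qquad b_ib_jb_i=b_jb_ib_j=b_ib_j\quad(i<j).
\end{equation}
Then $\K_I\cong\K_{|I|}$, where $\K_0$ is trivial. We identify $\K_n$ with
$\K_{[0,m+1]}$ via $b_i=a_{n-i}$.

For $X=\{i_1<\dots<i_k\}\subset I$ put $e_X=b_{i_1}\cdots b_{i_k}$.
For $w\in\W(I)$ define $\chi_w:2^I\to\{0,1\}$ by setting $\chi_w(X)=1$
exactly when $e_X$ is a {\em quasi-subword} of $w$, that is, can be
obtained from $w$ by deleting letters.

Let $\Xi=(\Xi_{i,j})_{i,j\in I}$ be a block matrix over a commutative
ring, with square diagonal blocks and with $\Xi_{i,j}=0$ for $i\geq j$.
Denote by $E_i$ the projection onto the $i$-th block of coordinates. For
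non-empty $X$ as above put
$\Xi_X=E_{i_1}\Xi E_{i_2}\cdots\Xi E_{i_k}$.

\begin{lemma}\label{lemchi}
\begin{enumerate}[(i)]
\item\label{lemchi.1} The assignment $b_i\mapsto 1-(1-\Xi)E_i$ defines a
representation $\rho_\Xi$ of $\K_I$, and
\begin{equation}\label{formula}
\rho_\Xi(w)=1-(1-\Xi)F(w),\quad\text{where}\quad
F(w)=\sum_{X\neq\varnothing}\chi_w(X)\,\Xi_X .
\end{equation}
\item\label{lemchi.2} Two words $v,w\in\W(I)$ are equal in $\K_I$ if and
only if $\chi_v=\chi_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi_{wb_i}(X)=\chi_w(X\setminus\{i\})$ if $\max X=i$, and
$\chi_{wb_i}(X)=\chi_w(X)$ otherwise. Hence
\[
F(wb_i)=F(w)(1-E_i)+E_i+F(w)\Xi E_i=F(w)+E_i-F(w)(1-\Xi)E_i,
\]
which gives \eqref{formula} for all words by induction on the length.
The function $\chi_{vw}$ is determined by $\chi_v$ and $\chi_w$, and
the two sides of each relation in \eqref{rel} give the same function.
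So $\chi_w$ depends only on the image of $w$ in $\K_I$. This proves
\eqref{lemchi.1} and one half of \eqref{lemchi.2}.

If all blocks have size one and the $\Xi_{i,j}$, $i<j$, are independent
variables over $\mathbb{Z}$, then $\rho_\Xi$ is the representation
$\kappa_{|I|}$ of \cite{KM}. It is faithful by \cite[Proposition~33]{KM},
so the other half follows from \eqref{formula}.
\end{proof}

\begin{remark}
{\rm
The representation $\rho_\Xi$ is a block version of those in
\cite{KM,Fo}, and Lemma~\ref{lemchi}\eqref{lemchi.2} is just a restatement
of the faithfulness of $\kappa_n$.
}
\end{remark}

Fix a field $\F$ and consider the $\chi_w$ as $\F$-valued functions. Let
$\D_t(I)$ be the set of all sums of $t$ differences $\chi-\chi'$, where
$\chi,\chi'\in\{0\}\cup\{\chi_w:w\in\W(I)\}$. Note that
$0\in\D_t(I)\subset\D_{t+1}(I)$, and that the difference of two elements
of $\D_t(I)$ lies in $\D_{2t}(I)$.

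By \cite{DS1}, the sequence $2^{-k/2}\log|\K_k|$ has finite positive
limits along the even and along the odd values of $k$. Hence there is an
absolute constant $\gamma\geq 1$ such that
\begin{equation}\label{count}
\log|\K_k|\geq\gamma^{-1}2^{k/2}\quad(k\geq1),\qquad
\log|\D_t(I)|\leq\gamma t\,2^{|I|/2}.
\end{equation}

Let $J$ be a subinterval of $I$, and let $\alpha$ and $\beta$ be subsets
of $I$ lying to the left and to the right of $J$, respectively. For
$f:2^I\to\F$ the function $f_{\alpha,\beta}(X)=f(\alpha\cup X\cup\beta)$,
$X\subset J$, will be called a {\em slice} of $f$ on $J$.

\begin{lemma}\label{lemslice}
If $f\in\D_t(I)$, then all slices of $f$ on $J$ belong to $\D_t(J)$.
\end{lemma}

\begin{proof}
It suffices to look at the slices of $\chi_w$. If
$\chi_w(\alpha\cup\beta)=0$, the slice is zero. Otherwise remove from $w$
the shortest prefix having $e_\alpha$ as a quasi-subword, the shortest
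suffix having $e_\beta$ as a quasi-subword, and then all letters with
indices outside $J$. If $v$ is the remaining word, the slice is $\chi_v$.
\end{proof}

\section{A lower bound}\label{s3}

The next statement refines the inequality $d\geq n$ of
\cite[Proposition~31]{KM}.

\begin{proposition}\label{proplower}
Let $\rho$ be a faithful representation of $\K_n$ by $d\times d$ matrices
over a field. Assume that all entries of all $\rho(w)$ belong to a set
with $q$ elements. Then $d\geq n$ and
\[
q^{(d-n+1)^2}\geq|\K_{n-2}|.
\]
\end{proposition}

\begin{proof}
By \cite[Section~4]{KM}, the $e_X$ are pairwise different idempotents,
$e_Xe_Y=e_Ye_X=e_Y$ for $X\subset Y$, and $e_{[0,m+1]}$ is the zero of
$\K_n$. Put $Z=\rho(e_{[0,m+1]})$. The matrices $\rho(e_X)-Z$ are pairwise
different idempotents satisfying the same relations, so their ranks
strictly decrease as $X$ grows. Hence the ranks of both
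\[
P=\rho(e_{[1,m+1]})-Z\quad\text{and}\quad Q=\rho(e_{[0,m]})-Z
\]
are at least $1$ and at most $d-n+1$.

For $v\in\W([1,m])$ put $w_v=e_{[1,m+1]}\,b_0\,v\,b_{m+1}\,e_{[0,m]}$.
The two displayed letters are the first $b_0$ and the last $b_{m+1}$ of
this word. Therefore $\chi_{w_v}(\{0\}\cup X\cup\{m+1\})=\chi_v(X)$ for all
$X\subset[1,m]$. By Lemma~\ref{lemchi}\eqref{lemchi.2}, there are at least
$|\K_m|$ different matrices $\rho(w_v)$. On the other hand,
\[
\rho(w_v)=Z+P\rho(b_0vb_{m+1})Q .
\]
So these matrices lie in an affine space of dimension
$\rk P\cdot\rk Q\leq(d-n+1)^2$. A point of this space is determined by its
entries in some fixed $\rk P\cdot\rk Q$ positions, which gives the
inequality.
\end{proof}

\section{Separating systems}\label{s4}

By a {\em system} with {\em widths} $p_0,\dots,p_m\geq1$ we mean a
collection of matrices $A_i^0,A_i^1$ of size $p_{i-1}\times p_i$ over $\F$,
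where $i\in[1,m]$. For $J=[i+1,j]\subset[1,m]$ and $f:2^J\to\F$ define the
$p_i\times p_j$ matrix
\[
\Phi_J(f)=\sum_{X\subset J}f(X)\,A_{i+1}^{X(i+1)}\cdots A_j^{X(j)},
\]
where $X(h)=1$ for $h\in X$ and $X(h)=0$ otherwise. For empty $J$ this is
$f(\varnothing)$ times the identity matrix. The system is called
{\em separating} if $\Phi_{[1,m]}(f)\neq0$ for every non-zero
$f\in\D_1([1,m])$.

\begin{proposition}\label{propsystem}
\begin{enumerate}[(i)]
\item\label{propsystem.1} A separating system gives rise to a faithful
representation of $\K_n$ over $\F$ of dimension $(p_0+\dots+p_m)+p_m$.
\item\label{propsystem.2} Let $\F=\mathbb{Q}$, and let the entries of
$A_i^0,A_i^1$ belong to $\{0,1,\dots,q_i\}$, where $q_i\geq1$. Then the
entries of all matrices of this representation are non-negative integers
not exceeding $\prod_{i=1}^m2p_iq_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $p_{m+1}=p_m$, let $A_{m+1}^1$ be the identity matrix, and set
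\[
\Xi_{i,j}=A_{i+1}^0\cdots A_{j-1}^0A_j^1,\qquad 0\leq i<j\leq m+1.
\]
Let $v\neq w$ in $\K_n$, and choose $X$ with $\chi_v(X)\neq\chi_w(X)$.
We have to show that $\rho_\Xi(v)\neq\rho_\Xi(w)$. If $0\notin X$, then
$\chi_{b_0v}(\{0\}\cup X)=\chi_v(X)$, and similarly for $w$. So we may pass
to $b_0v$ and $b_0w$ and assume that $0\in X$. By symmetry we may also
assume that $m+1\in X$. Then the slice $f=(\chi_v-\chi_w)_{\{0\},\{m+1\}}$
is a non-zero element of $\D_1([1,m])$. The block $(0,m+1)$ of $F(v)-F(w)$
equals $\Phi_{[1,m]}(f)\neq0$. As $1-\Xi$ is invertible,
\eqref{propsystem.1} follows from \eqref{formula}.

In the situation of \eqref{propsystem.2} the matrices
$\rho_\Xi(b_i)=1-E_i+\Xi E_i$ are non-negative. Let
$N=(1-\Xi)^{-1}=1+\Xi+\Xi^2+\cdots$. Since $N\rho_\Xi(b_i)=N-E_i$, we have
$\rho_\Xi(w)\leq N\rho_\Xi(w)\leq N$ entrywise for all $w$. For $i<j$ the
block $(i,j)$ of $N$ is
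\[
(A_{i+1}^0+A_{i+1}^1)\cdots(A_{j-1}^0+A_{j-1}^1)A_j^1,
\]
and the row sums of $A_h^0+A_h^1$ are at most $2p_hq_h$.
\end{proof}

The simplest systems have $A_i^0=1$ and $A_i^1=x_i\in\F$. We call them
{\em scalar}. They give representations of dimension $n$.

\begin{lemma}\label{lemscalar}
Let $J=[i+1,j]$ and $t\geq1$. For $h\in J$ let $\Omega_h\subset\F$ have at
least $|\D_t([i+1,h])|$ elements. Then there are $x_h\in\Omega_h$ such that
$\sum_{X\subset J}f(X)\prod_{h\in X}x_h\neq0$ for every non-zero
$f\in\D_t(J)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=i$ being trivial. The sum has the form
$y_0+y_1x_j$, where $y_0$ and $y_1$ are the corresponding sums for the two
slices of $f$ on $[i+1,j-1]$. If $f\neq0$, they are not both zero by
Lemma~\ref{lemslice} and induction. So each non-zero $f$ excludes at most
one value of $x_j$, and some element of $\Omega_j$ remains.
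\end{proof}

Together with Propositions~\ref{proplower} and~\ref{propsystem} this gives:

\begin{corollary}\label{corn}
We have $\ed_\F(\K_n)=n$ if $|\F|\geq(|\K_{n-2}|+1)^2$, and
$\ed_\F(\K_n)>n$ if $|\F|<|\K_{n-2}|$.
\end{corollary}

Over the integers a scalar separating system can be written down directly.

\begin{proposition}\label{propexplicit}
Let $k=\lceil m/2\rceil$, $B=2^{k+1}$ and $N=B^{2^k}$. Then the numbers
\[
x_i=
\begin{cases}
(N+1)B^{2^{i-1}}+N^2,&1\leq i\leq k;\\
N+1+N^2B^{2^{i-k-1}},&k<i\leq m,
\end{cases}
\]
form a scalar separating system over $\mathbb{Q}$. The largest entry $H$
of the resulting faithful $n$-dimensional representation satisfies
$\log H=O(n^22^{n/2})$.
\end{proposition}

\begin{proof}
View a function $\chi:2^{[1,m]}\to\{0,1\}$ as the matrix with entries
$\chi(\alpha\cup\beta)$, where $\alpha\subset[1,k]$ and
$\beta\subset[k+1,m]$. Modulo $N$ we have $x_i\equiv B^{2^{i-1}}$ for
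$i\leq k$ and $x_i\equiv1$ for $i>k$. Hence the row sums of this matrix are
the digits in base $B$ of the residue of $\Phi_{[1,m]}(\chi)$ modulo $N$.
In the same way the residue modulo $N+1$ gives the column sums.

It remains to show that a $(0,1)$-matrix $\chi$ with the same row and
column sums as $\chi_w$ equals $\chi_w$. Let $w$ have length $l$. Let
$\tau(\alpha)$ be the length of the shortest prefix of $w$ having
$e_\alpha$ as a quasi-subword, and $\sigma(\beta)$ the length of the
shortest suffix having $e_\beta$ as a quasi-subword. Take the value $l+1$
if there is none. The equality of the row and column sums gives
\[
\sum_{\alpha,\beta}(\chi_w-\chi)(\alpha\cup\beta)
\bigl(l+\tfrac12-\tau(\alpha)-\sigma(\beta)\bigr)=0 .
\]
The second factor is positive if $\chi_w(\alpha\cup\beta)=1$ and negative
otherwise. So all summands are non-negative, and $\chi=\chi_w$. The bound
on $H$ follows from Proposition~\ref{propsystem}\eqref{propsystem.2}, since
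$x_i\leq2N^3$.
\end{proof}

\begin{remark}
{\rm
The second paragraph of this proof is the classical fact that a staircase
$(0,1)$-matrix is determined by its row and column sums, see \cite{Ry}.
}
\end{remark}

\section{Rank properties}\label{s5}

This section contains two lemmas on block matrices which will be used in
Section~\ref{s6}. For a block matrix $M$ denote by $\rk_r M$ the largest
rank of a submatrix formed by at most $r$ block rows and at most $r$ block
columns.

Consider a system, intervals $J\subset I\subset[1,m]$ and a function
$f:2^I\to\F$. The slices of $f$ on $J$ define the block matrix
\[
M_J(f)=\bigl(\Phi_J(f_{\alpha,\beta})\bigr)_{\alpha,\beta}.
\]
In particular, $M_I(f)$ consists of the single block $\Phi_I(f)$. The
{\em outer width} of $i\in I\setminus J$ is $p_{i-1}$ if $i$ is to the left
of $J$, and $p_i$ if $i$ is to the right of $J$. The first lemma says that
rank which is concentrated in few blocks is very unlikely to be lost
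on the way from $J$ to $I$.

\begin{lemma}\label{lemrandom}
Let $u,\mu,r,R$ be positive integers with $R\leq2u$ and $m\leq2^{u\mu}$.
Fix $A_i^0,A_i^1$ for $i\in J$. For $i\in I\setminus J$ assume that the
outer width is at least $16u$, and choose all entries of $A_i^0,A_i^1$
independently and uniformly from a finite set $\Omega_i\subset\F$ with
$|\Omega_i|\geq2^\mu$. If $\rk_rM_J(f)\geq R$, then
\[
\Pr\bigl(\rk\Phi_I(f)\leq R/2\bigr)\leq2^{-2u\mu R/r}.
\]
\end{lemma}

\begin{proof}
First let $G$ be a random matrix with at least $16u$ rows and with entries
as above, and let $U$ be a fixed subspace of its domain with
$\dim U\leq2u$. We claim that
\begin{equation}\label{tail}
\Pr\bigl(\dim(U\cap\ker G)\geq k\bigr)\leq2^{-5u\mu k},\qquad k=0,1,2,\dots
\end{equation}
Let $k\geq1$. A random row vanishes on a given subspace of dimension at
least $k$ with probability at most $2^{-\mu k}$, because this condition
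determines some $k$ of its entries in terms of the others. Intersect $U$
successively with the kernels of the first $16u$ rows. The dimension drops
at most $2u$ times. So, on the event in \eqref{tail}, some $14u$ of these
rows vanish on the current intersection, which has dimension at least $k$.
The probability of this is at most
\[
\binom{16u}{2u}2^{-14u\mu k}\leq2^{9u-14u\mu k}\leq2^{-5u\mu k}.
\]

Now enlarge $J$ to $I$, one index at a time. Suppose that we have reached
an interval $J'$ with $\rk_rM_{J'}(f)\geq R'$, where $0<R'\leq2u$, and that
we add the index $i$ on the left. Put $G=(A_i^0\ \ A_i^1)$. The block row
$\alpha$ of $M_{J'\cup\{i\}}(f)$ is obtained by applying $G$ to the pair of
block rows $\alpha$, $\alpha\cup\{i\}$ of $M_{J'}(f)$. Some $r'\leq r$ such
pairs and at most $r$ block columns form a matrix of rank at least $R'$.
Choose a subspace $V\subset(\F^{2p_i})^{r'}$ of dimension $R'$ in the column
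space of this matrix.

Let $V_h$ consist of the $h$-th components of those vectors of $V$ whose
first $h-1$ components vanish. Then $\sum_h\dim V_h=R'$, so the space
$U=\sum_hV_h$ has dimension at most $2u$. It does not depend on $G$. Put
$\delta=\dim(U\cap\ker G)$. Filter the kernel of $G\oplus\dots\oplus G$ on
$V$ in the same way. Each subquotient embeds into $U\cap\ker G$, so this
kernel has dimension at most $r\delta$. Hence
\[
\rk_rM_{J'\cup\{i\}}(f)\geq R'-r\delta .
\]
An index on the right is treated by transposing. Once our lower bound $R'$
is no longer positive, we put $\delta=0$.

After $l=|I\setminus J|\leq m$ steps we get
$\rk\Phi_I(f)\geq R-r(\delta_1+\dots+\delta_l)$, where each $\delta_h$
satisfies the bound \eqref{tail} conditionally on all previous steps. Let
$k=\lceil R/(2r)\rceil$. If $\rk\Phi_I(f)\leq R/2$, there are non-negative
integers $k_h\leq\delta_h$ with sum $k$. There are at most $m^k$ sequences
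$(k_h)$ with this sum, so the probability is at most
$m^k2^{-5u\mu k}\leq2^{-4u\mu k}\leq2^{-2u\mu R/r}$.
\end{proof}

The second lemma covers the opposite case. If no few blocks carry a large
rank, then a few block rows and block columns almost determine the matrix.
Let $\mathcal{A}$ and $\mathcal{B}$ be sets of block rows and block columns
of $M$. We call $(\mathcal{A},\mathcal{B})$ a {\em $\theta$-core} of $M$ if
adjoining any one block row and any one block column to the submatrix
$M_{\mathcal{A},\mathcal{B}}$ increases its rank by less than $\theta$.

\begin{lemma}\label{lemcore}
Let $\theta>0$.
\begin{enumerate}[(i)]
\item\label{lemcore.1} If $\rk_rM<r\theta$, then $M$ has a $\theta$-core
with $|\mathcal{A}|,|\mathcal{B}|<r$.
\item\label{lemcore.2} Let $M$ and $M'$ have a common $\theta$-core and
coincide in all block rows and in all block columns belonging to it. Then
every block of $M-M'$ has rank less than $2\theta$.
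\end{enumerate}
\end{lemma}

\begin{proof}
As $\rk_0M=0$, there is $k<r$ with $\rk_{k+1}M-\rk_kM<\theta$. Any submatrix
realizing $\rk_kM$ gives the core required in \eqref{lemcore.1}.

For \eqref{lemcore.2} choose an invertible (possibly empty) submatrix $P$
of maximal size in $M_{\mathcal{A},\mathcal{B}}$. Only the blocks with
$\alpha\notin\mathcal{A}$ and $\beta\notin\mathcal{B}$ have to be
considered. The submatrix
\[
\begin{pmatrix}P&L\\L'&M_{\alpha,\beta}\end{pmatrix}
\]
of $M$ has rank less than $\rk P+\theta$. Hence its Schur complement
$M_{\alpha,\beta}-L'P^{-1}L$ has rank less than $\theta$. The same holds for
$M'$, with the same $P$, $L$ and $L'$, and we subtract.
\end{proof}

\begin{remark}
{\rm
The estimate for a single random row used for \eqref{tail} is due to
Odlyzko \cite{Od}. In complexity theory our systems are known as read-once
algebraic branching programs, and maps which approximately preserve
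dimensions of subspaces are known as rank condensers, see for example
\cite{FSS}.
}
\end{remark}

\section{Separating systems of small total width}\label{s6}

All constants implied by the symbol $O$ below are absolute. The following
theorem is the main step of the paper.

\begin{theorem}\label{thmsystem}
There is a constant $C$ with the following property. Let $m,u,\lambda$ be
positive integers with $u^2\lambda\geq C2^{m/2}$. Then there are positive
integers $p_0,\dots,p_m$ and $\lambda_1,\dots,\lambda_m$ with
\[
\sum_{i=0}^m(p_i-1)=O(u-1),\qquad \lambda_i\leq\lambda,\qquad
\sum_{i=1}^m\lambda_i=O(\lambda+m),
\]
such that for every field $\F$ and all subsets $\Omega_i\subset\F$ with
$|\Omega_i|=2^{\lambda_i}$ there is a separating system with widths $p_i$
in which the entries of $A_i^0,A_i^1$ belong to $\Omega_i$.
\end{theorem}

Equal widths of order $u$ would make the first sum too large by a factor
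$m$, so the middle widths have to be much smaller than $u$. But then the
probability that a given $f$ is sent to zero is too large to be summed over
all $f$. We will therefore use a sequence of nested intervals. On each of
them Lemma~\ref{lemrandom} deals with the functions of large rank, and
Lemma~\ref{lemcore} shows that the remaining functions are few enough to be
passed on to the next interval.

\begin{proof}
We may assume that $m$ is even. Indeed, functions in $\D_1([1,m])$ extend
by zero to functions in $\D_1([1,m+1])$, so a separating system remains
separating when its last pair of matrices is dropped. The constant $C$ will
be taken large enough for finitely many inequalities below, and the implied
constants do not depend on it.

\smallskip
{\em Step 1: the parameters.} Put $T=2^{m/2}$ and
$k=\min(m/2,\lceil50\log u\rceil)$. Starting from $k$, define
$0=j_0<j_1<\dots<j_S=k$ by $j_s=\lfloor j_{s+1}/20\rfloor$. If $k=0$, then
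$S=0$. For $0\leq s\leq S$ put
\begin{gather*}
I_s=[j_s+1,m-j_s],\qquad \D^s=\D_{2^s}(I_s),\\
u_s=\lceil u2^{-j_s/50}\rceil,\qquad \mu_s=\lceil\lambda2^{-j_s/50}\rceil,
\end{gather*}
and for $s<S$ put $r_s=\lceil4\cdot2^{j_{s+1}/50}\rceil$ and
$Q_s=u_s^2\mu_s/r_s$. For $s<S$ we have
\begin{equation}\label{scales}
20j_s\leq j_{s+1}<20(j_s+1),\qquad 2^s\leq j_{s+1},\qquad
4u_s\leq r_su_{s+1},
\end{equation}
and hence
\begin{equation}\label{Qbound}
Q_s\geq\tfrac15u^2\lambda\,2^{-(3j_s+j_{s+1})/50}
\geq\tfrac15C\,T\,2^{-j_{s+1}/25}.
\end{equation}
By \eqref{count} and \eqref{scales},
$\log|\D^s|\leq\gamma2^sT2^{-j_s}\leq2\gamma j_{s+1}T2^{-j_{s+1}/20}$.
Comparing with \eqref{Qbound}, and using $j_{s+1}\leq m/2$, we get for
large $C$
\begin{equation}\label{Qlarge}
\log|\D^s|\leq Q_s\qquad\text{and}\qquad m^2\leq Q_s\leq(u_s\mu_s)^2 .
\end{equation}

\smallskip
{\em Step 2: the numbers $p_i$ and $\lambda_i$.} Set $p_i=16u_s$ if
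$j_s\leq\min(i,m-i)<j_{s+1}$, and $p_i=u_S$ if $k\leq i\leq m-k$. Thus all
indices in $I_s\setminus I_{s+1}$ have outer width $16u_s$. If $I_S$ is not
empty, then $k\geq50\log u$ and $u_S=1$. If it is empty, then $k=m-k$. In
both cases the indices $k\leq i\leq m-k$ contribute at most $u-1$ to
$\sum(p_i-1)$. For $s<S$ we have $j_s<50\log u$, so that
$u_s\leq2u2^{-j_s/50}$. The other indices therefore contribute at most
\[
\sum_{s<S}32\,j_{s+1}u_s\leq1280\,u\sum_{j\geq0}(j+1)2^{-j/50}=O(u).
\]
They are absent if $u=1$, so $\sum(p_i-1)=O(u-1)$.

Set $\lambda_i=\mu_s$ for $i\in I_s\setminus I_{s+1}$. These numbers are at
most $\lambda$, and by the same convergent series their sum is
$O(\lambda+m)$. For $i\in I_S$ set
$\lambda_i=\lceil\gamma2^S2^{(i-k)/2}\rceil$. If $I_S$ is not empty, then
$T\leq u^2\lambda/C\leq2^{k/25}\lambda/C$. Since $2^S\leq2k+1$, we get
\[
\sum_{i\in I_S}\lambda_i=O\bigl((k+1)2^{-k}T\bigr)=O(\lambda/C),
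\]
which is at most $\lambda$ for large $C$.

\smallskip
{\em Step 3: the system.} For $i\in I_S$ choose scalars as follows. Fix a
non-zero $A_i^0\in\Omega_i$, apply Lemma~\ref{lemscalar} with $t=2^S$ to the
sets $(A_i^0)^{-1}\Omega_i$, and put $A_i^1=A_i^0x_i$. The lemma applies by
\eqref{count}. For $i\notin I_S$ choose all entries of $A_i^0,A_i^1$
independently and uniformly from $\Omega_i$. Put $Y_S=\{0\}$ and
\begin{align*}
Y_s&=\{f\in\D^s:\ \rk_{r_s}M_{I_{s+1}}(f)<2u_s\},&&s<S,\\
Z_s&=\{f\in\D^0:\ \text{all slices of $f$ on $I_s$ belong to $Y_s$}\},
&&s\leq S.
\end{align*}
Consider the following events:
\begin{align*}
(\mathrm{P}_s)&\quad\rk\Phi_{I_s}(f)\geq u_s\ \text{ for all }
f\in\D^s\setminus Y_s,&&s\leq S;\\
(\mathrm{N}_s)&\quad\Phi_{I_0}(f)\neq0\ \text{ for all }
f\in Z_s\setminus Z_{s+1},&&s<S.
\end{align*}
The event $(\mathrm{P}_S)$ always holds. For non-empty $I_S$ this is our
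choice of scalars, and for empty $I_S$ the matrix in question is a non-zero
multiple of the identity of size $u_S$. As $Z_0=Y_0$ and $Z_S=\{0\}$, the
system is separating whenever $(\mathrm{P}_0)$ and all $(\mathrm{N}_s)$
hold. Note that for $s<S$ the sets $Y_s$, $Z_s$, $Z_{s+1}$ and the events
$(\mathrm{P}_{s+1}),\dots,(\mathrm{P}_S)$ depend only on the matrices with
indices in $I_{s+1}$.

\smallskip
{\em Step 4: the sets $Z_s$ are small.} Let $s<S$, and assume that
$(\mathrm{P}_{s+1}),\dots,(\mathrm{P}_S)$ hold. We claim that
\begin{equation}\label{Zbound}
\log|Z_s|\leq Q_s .
\end{equation}
Write $j=j_{s+1}$ and $\theta=u_{s+1}/2$. Let $f\in Y_s$. By \eqref{scales}
and Lemma~\ref{lemcore}\eqref{lemcore.1}, the matrix $M_{I_{s+1}}(f)$ has a
$\theta$-core $(\mathcal{A},\mathcal{B})$ with
$|\mathcal{A}|,|\mathcal{B}|<r_s$. Choose one, and let the {\em record} of
$f$ consist of $\mathcal{A}$, $\mathcal{B}$, the functions
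$X\mapsto f(\alpha\cup X)$ on $2^{[j+1,m-j_s]}$ for $\alpha\in\mathcal{A}$,
and the functions $X\mapsto f(X\cup\beta)$ on $2^{[j_s+1,m-j]}$ for
$\beta\in\mathcal{B}$. These are slices on intervals of length at most
$m-j$, and there are at most $2^j$ choices for each $\alpha$ or $\beta$.
By Lemma~\ref{lemslice} and \eqref{count}, the logarithm of the number of
possible records is at most
\[
2r_s\bigl(1+j+\gamma2^sT2^{-j/2}\bigr)=O\bigl(j\,2^{j/50-j/2}\,T\bigr).
\]

Let $f,f'\in Y_s$ have the same record, and let $g$ be a slice of $f-f'$ on
$I_{s+1}$. Then $g\in\D^{s+1}$, and
Lemma~\ref{lemcore}\eqref{lemcore.2} gives $\rk\Phi_{I_{s+1}}(g)<u_{s+1}$.
By $(\mathrm{P}_{s+1})$ we get $g\in Y_{s+1}$. There are $4^{j-j_s}$ such
slices, so at most $|Y_{s+1}|^{4^{j-j_s}}$ functions share a record. For
$y_s=4^{j_s}\log|Y_s|$, using $4^{j_s}\leq2^{j/10}$, we obtain
\[
y_s\leq y_{s+1}+O\bigl(j\,2^{j/10+j/50-j/2}\,T\bigr)
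\leq y_{s+1}+O\bigl(2^{-j_{s+1}/3}\,T\bigr).
\]
The same estimate holds with $s$ replaced by $s+1,\dots,S-1$, and $y_S=0$.
Summing, we get $y_s=O(2^{-j_{s+1}/3}T)$. By \eqref{Qbound} this is at most
$Q_s$ for large $C$. Finally, an element of $Z_s$ is determined by its
$4^{j_s}$ slices on $I_s$, so $\log|Z_s|\leq y_s$. This proves
\eqref{Zbound}.

\smallskip
{\em Step 5: the probability of failure.} Let $s<S$, and condition on a
choice of the matrices with indices in $I_{s+1}$ for which
$(\mathrm{P}_{s+1}),\dots,(\mathrm{P}_S)$ hold. Each $i\notin I_{s+1}$ has
outer width at least $16u_s$ and satisfies $\lambda_i\geq\mu_s$. Moreover,
$m\leq2^{u_s\mu_s}$ by \eqref{Qlarge}. So Lemma~\ref{lemrandom} applies
with $J=I_{s+1}$ and with $u_s,\mu_s$ in place of $u,\mu$.

For $f\in\D^s\setminus Y_s$ take $I=I_s$, $r=r_s$ and $R=2u_s$. We find
that $f$ violates $(\mathrm{P}_s)$ with probability at most $2^{-4Q_s}$.

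If $f\in Z_s\setminus Z_{s+1}$, then some slice of $f$ on $I_{s+1}$ lies in
$\D^{s+1}\setminus Y_{s+1}$. By $(\mathrm{P}_{s+1})$ we may take $I=I_0$,
$r=1$ and $R=u_{s+1}$. We find that $f$ violates $(\mathrm{N}_s)$ with
probability at most $2^{-2u_s\mu_su_{s+1}}$, which is at most $2^{-8Q_s}$ by
\eqref{scales}.

By \eqref{Qlarge} and \eqref{Zbound}, there are at most $2^{Q_s}$ functions
of each kind. Hence the probability that $s$ is the largest index for which
$(\mathrm{P}_s)$ or $(\mathrm{N}_s)$ fails is at most
$2\cdot2^{-3Q_s}\leq2\cdot2^{-3m^2}$. As $S\leq m/2$, these probabilities
add up to less than $1$. So for some choice of the matrices all the events
hold, and this choice is a separating system.
\end{proof}

\section{Faithful representations of $\K_n$}\label{s7}

By Proposition~\ref{propsystem}\eqref{propsystem.1}, the systems of
Theorem~\ref{thmsystem} give faithful representations of dimension at most
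$n+D(u-1)$, where the positive integer $D$ is an absolute constant. Given
$d\geq n$, we put
\begin{equation}\label{choice}
\delta=d-n+1,\qquad u=\lceil\delta/D\rceil .
\end{equation}
Then $n+D(u-1)\leq d$. In particular, $p_i\leq\delta$ for all $i$. Adding
copies of the trivial representation, we may make the dimension equal
to $d$.

\subsection{Representations over an arbitrary field}\label{s7.1}

Over an infinite field the effective dimension is $n$ by
Corollary~\ref{corn}. All other fields are covered by the following
statement.

\begin{theorem}\label{thmfield}
There are absolute constants $c_1,c_2>0$ such that, for every $n\geq3$ and
every field $\F$ with $q<\infty$ elements,
\[
\left\lceil c_1\frac{2^{n/4}}{\sqrt{\log q}}\right\rceil
\leq\ed_\F(\K_n)-n+1\leq
\left\lceil c_2\frac{2^{n/4}}{\sqrt{\log q}}\right\rceil .
\]
In particular, over each fixed finite field the effective dimension of
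$\K_n$ has order $2^{n/4}$.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{proplower} and \eqref{count}.
For the upper bound take $c_2=D\sqrt{C}$, let $\delta$ be the right-hand
side, and define $u$ by \eqref{choice}. Put
$\lambda=\lfloor\log q\rfloor\geq\frac12\log q$. Then
\[
u^2\lambda\geq\frac{\delta^2\log q}{2D^2}\geq C2^{n/2-1}=C2^{m/2}.
\]
Since $2^{\lambda_i}\leq q$, the sets $\Omega_i$ of Theorem~\ref{thmsystem}
exist in $\F$. We obtain a faithful representation of dimension
$n+\delta-1$.
\end{proof}

\subsection{Representations by non-negative integer matrices}\label{s7.2}

Recall that $h(n,d)$ bounds the entries of the matrices of all elements of
$\K_n$, not only those of the generators.

\begin{theorem}\label{thmheight}
There are absolute constants $c_3,c_4>0$ such that, for all $d\geq n\geq3$
and $\delta=d-n+1$,
\[
c_3\frac{2^{n/2}}{\delta^2}\leq\log\bigl(h(n,d)+1\bigr)\leq
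c_4\left(\frac{2^{n/2}}{\delta^2}+n\log(2\delta)\right).
\]
In particular, \eqref{main2} holds, and $\log h(n,n)\asymp2^{n/2}$.
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{count} and Proposition~\ref{proplower}
with $q=h(n,d)+1$. For the upper bound define $u$ by \eqref{choice} and put
$\lambda=\lceil C2^{m/2}/u^2\rceil$. Apply Theorem~\ref{thmsystem} over
$\mathbb{Q}$ with $\Omega_i=\{0,1,\dots,2^{\lambda_i}-1\}$. By
Proposition~\ref{propsystem}\eqref{propsystem.2},
\[
\log h(n,d)\leq\sum_{i=1}^m\bigl(\log(2p_i)+\lambda_i\bigr)
\leq m\log(2\delta)+O(\lambda+m),
\]
and $\lambda=O(1+2^{n/2}/\delta^2)$. Finally, if $\delta\leq1+2^{n/4}/n$,
then $n\log(2\delta)=O(n^2)$ and $n^2=O(2^{n/2}/\delta^2)$. This gives
\eqref{main2}.
\end{proof}

Since $h(n,d)$ does not increase with $d$, we have $\log h(n,d)=O(n^2)$ for
all $d>n+2^{n/4}/n$. We have not been able to determine the order of
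$\log h(n,d)$ throughout this remaining range. Its extreme case is the
following problem, for which Proposition~\ref{proplower} gives a lower bound
of order $2^{n/4}$.

\begin{question}
What is the least $d$ such that $\K_n$ is isomorphic to a monoid of
$d\times d$ integer matrices with entries $0$ and $1$?
\end{question}

\end{document}
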